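# A short proof of the central limit theorem for fields of martingale differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volný showed that a stationary field of square integrable martingale differences on $\mathbb Z^d$ has asymptotically normal sums as soon as one generator of the action is ergodic. We give a short proof for every $d$ which quotes no central limit theorem and uses neither truncation nor a decomposition into blocks.

## Introduction

Billingsley [B1] and Ibragimov [I] proved the central limit theorem for stationary ergodic sequences of martingale differences. For random fields with a commuting filtration, Wang and Woodroofe [WaW] treated Bernoulli actions, and Volný [V1] found that one ergodic generator is enough. Later work covers reversed martingales and the invariance principle [CDV], and the limits which occur when no generator is ergodic [V2], [GLV], [V3].

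We work with a measure preserving action $(T_u)_{u\in\mathbb Z^d}$ on a probability space $(\Omega,\mathcal A,\mu)$. The standard basis of $\mathbb Z^d$ is $e_1,\dots,e_d$, and $U_qg=g\circ T_{e_q}$. Inequalities and minima in $\mathbb Z^d$ are taken coordinatewise. An increasing family of $\sigma$-algebras $\mathcal F_u=T_{-u}\mathcal F_0$ is a *completely commuting filtration* if
$$E\big(E(g\mid\mathcal F_u)\mid\mathcal F_v\big)=E(g\mid\mathcal F_{u\wedge v}),\qquad g\in L^1,\quad u,v\in\mathbb Z^d.$$
A real function $f\in L^2(\mathcal F_0)$ generates a *field of martingale differences* if $E(f\mid\mathcal F_u)=0$ for all $u\le 0$, $u\ne0$.

Put
$$\mathcal F^{(q)}_l=\bigvee_{u:\,u_q\le l}\mathcal F_u,\qquad D_q=L^2(\mathcal F^{(q)}_0)\ominus L^2(\mathcal F^{(q)}_{-1}).$$
Such an $f$ lies in every $D_q$. Indeed, for $u_q\le-1$ we have $E(f\mid\mathcal F_u)=E(f\mid\mathcal F_{u\wedge0})=0$, and the union of these $\mathcal F_u$ is an algebra generating $\mathcal F^{(q)}_{-1}$. Two properties of the spaces $D_q$ follow directly from their definition:

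- (a) $U_rD_q=D_q$ for $r\ne q$.
- (b) For $g\in D_q$, the functions $U_q^jg$, $j\in\mathbb Z$, are martingale differences for $(\mathcal F^{(q)}_j)_j$. In particular they are orthogonal.

**Example** ([WaW]). Ergodicity of the whole action does not give a normal limit. Take two independent sequences $(\xi_j)$, $(\eta_k)$ of independent $\mathcal N(0,1)$ variables, and let each generator of $\mathbb Z^2$ shift one of them. The products $\xi_j\eta_k$ form a field of martingale differences. Its normalized sum over any rectangle is a product of two independent normal variables.

The proof in [V1], written for $d=2$, cuts the rectangle into slices parallel to the ergodic direction. By the Billingsley–Ibragimov theorem, any fixed number of slice sums are asymptotically independent and normal. Truncation and blocking turn this into a law of large numbers for the squares of all the slice sums. After two estimates on the largest of these sums, McLeish's theorem for martingale arrays [M] concludes. Peligrad and Zhang [PZ, Section 3] recast the argument as a theorem on row-wise stationary arrays, which can be applied by induction on $d$. This is the most economical version we know. It again rests on McLeish's theorem and on a law of large numbers obtained by blocking.

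We keep from [V1] the slices and the Gaussian limit of finitely many of them (Step 1 below), and we argue by induction as in [PZ]. The rest is replaced by one observation: the normalized sum of the previous slices is almost shift invariant, so it is asymptotically independent of the next slice. The usual computation of the characteristic function for independent summands then goes through. The recursion in Step 2 is classical for a single martingale, cf. [B1], [Va]. The averaging of an almost invariant function in Step 3 is the device behind Eagleson's theorem [E]. Our contribution is to combine them for slices which vary with the box.

The purpose of this note is to show that this suffices. The two quoted limit theorems, the maximal estimates and the law of large numbers for the array all drop out, and one argument covers every $d\ge1$.

## Main result

Let $(T_u)$ be a measure preserving $\mathbb Z^d$ action with a completely commuting filtration $(\mathcal F_u)$.

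**Theorem** (Volný [V1]). *Suppose that $f\in L^2$ generates a field of martingale differences and that $T_{e_q}$ is ergodic for some $q$. Then, as $\min(n_1,\dots,n_d)\to\infty$,*
$$\frac1{\sqrt{n_1\cdots n_d}}\sum_{u_1=1}^{n_1}\cdots\sum_{u_d=1}^{n_d}f\circ T_u\ \Rightarrow\ \mathcal N(0,\|f\|_2^2),$$
*where $\Rightarrow$ denotes convergence in law.*

*Remark 1.* Besides Lévy's continuity theorem, the Cramér–Wold device and Slutsky's lemma, the proof uses two standard facts:

- the mean ergodic theorem: if $T$ is ergodic and $g\in L^1$, then $\frac1m\sum_{j=1}^m g\circ T^j\to Eg$ in $L^1$;
- Fatou's lemma: if $\zeta_n\ge0$ and $\zeta_n\Rightarrow\zeta$, then $E\zeta\le\liminf E\zeta_n$ [B2, Theorem 5.3].

**Proof.** Number the coordinates so that $T_{e_1}$ is ergodic. Fix a sequence of boxes whose sides $n_1,\dots,n_d$ all tend to infinity. Unless stated otherwise, limits are taken along this sequence, whose index we omit. Define
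$$W_0g=g,\qquad W_qg=\frac1{\sqrt{n_q}}\sum_{j=1}^{n_q}U_q^jW_{q-1}g .$$
We show by induction on $q=1,\dots,d$ that
$$W_qf\Rightarrow\mathcal N(0,\|f\|_2^2)\qquad\text{for every } f\in D_1\cap\dots\cap D_q. \tag{1}$$
The case $q=d$ gives the Theorem.

Let $q\ge1$ and, if $q>1$, assume (1) for $q-1$. By scaling we may suppose $\|f\|_2=1$. Write $U=U_q$, $N=n_q$, and consider the slice sums
$$X_j=U^jW_{q-1}f,\qquad j\in\mathbb Z .$$
For $1\le r\le q$ we have $W_{r-1}f\in D_r$ by (a), hence $\|W_rf\|_2=\|W_{r-1}f\|_2$ by (b). So for each box, $(X_j)$ is a stationary sequence of martingale differences with $EX_j^2=1$.

*Step 1. A fixed number of slices.* Let $V_m=\frac1m\sum_{j=1}^mX_j^2$. We claim that there are random variables $Y_m$ such that
$$V_m\Rightarrow Y_m\ \text{ for each fixed } m,\qquad EY_m=1,\qquad \lim_{m\to\infty}E|1-Y_m|=0. \tag{2}$$

For $q=1$, $V_m$ does not depend on the box. We take $Y_m=V_m$ and apply the ergodic theorem to $f^2$.

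For $q>1$ and real $a_1,\dots,a_m$, the function $g=\sum_j a_jU^jf$ lies in $D_1\cap\dots\cap D_{q-1}$ by (a), and $\|g\|_2^2=\sum_j a_j^2$ by (b). The induction hypothesis gives
$$\sum_j a_jX_j=W_{q-1}g\Rightarrow\mathcal N\Big(0,\sum_j a_j^2\Big).$$
Thus $(X_1,\dots,X_m)$ converges in law to a standard normal vector. So (2) holds with $Y_m=\chi^2_m/m$, which has mean $1$ and variance $2/m$.

*Step 2. Adding one slice.* Fix $t\in\mathbb R$ and put
$$\theta=t/\sqrt N,\qquad Z_0=1,\qquad Z_k=e^{i\theta(X_{-1}+\dots+X_{-k})} .$$
By Taylor's formula,
$$e^{ix}=1+ix-\tfrac12x^2h(x),\qquad h(x)=2\int_0^1(1-s)e^{isx}\,ds,$$
where $h$ is continuous and $|h|\le1=h(0)$. We have $UZ_{k+1}=Z_ke^{i\theta X_0}$, and $E(Z_kX_0)=0$ by the martingale property. Hence
$$EZ_{k+1}=\Big(1-\frac{\theta^2}2\Big)EZ_k+\frac{\theta^2}2\,\varepsilon_k,\qquad \varepsilon_k=E\Big[Z_k\big(1-X_0^2h(\theta X_0)\big)\Big].$$
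By stationarity, $EZ_N=Ee^{itW_qf}$. Iterating the recursion we get, for $N\ge t^2$,
$$\Big|Ee^{itW_qf}-\Big(1-\frac{t^2}{2N}\Big)^N\Big|\le\frac{t^2}2\max_{0\le k<N}|\varepsilon_k|. \tag{3}$$

*Step 3. Averaging the error.* For each box choose $k$ attaining the maximum in (3). Fix $m$. Applying $U,\dots,U^m$ under the expectation which defines $\varepsilon_k$, and averaging, we obtain
$$\varepsilon_k=E(Z_kR),\qquad R=\frac1m\sum_{j=1}^m\frac{U^jZ_k}{Z_k}\big(1-X_j^2h(\theta X_j)\big).$$
In particular $|\varepsilon_k|\le E|R|$ and $|R|\le1+V_m$. Now
$$\frac{U^jZ_k}{Z_k}=\exp\Big(i\theta\sum_{l=0}^{j-1}(X_l-X_{l-k})\Big),$$
and the exponent has $L^2$ norm at most $2m|\theta|\to0$, whatever $k$ is. Also $\|\theta X_j\|_2=|\theta|\to0$. So $U^jZ_k/Z_k$ and $h(\theta X_j)$ tend to $1$ in probability. As $EX_j^2=1$, it follows that $R-(1-V_m)\to0$ in probability, and (2) gives
$$0\le 1+V_m-|R|\ \Rightarrow\ 1+Y_m-|1-Y_m| .$$
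Since $EV_m=EY_m=1$, Fatou's lemma yields
$$\limsup|\varepsilon_k|\le\limsup E|R|\le E|1-Y_m|. \tag{4}$$
The left side does not depend on $m$, so it is zero by (2). By (3), $Ee^{itW_qf}\to e^{-t^2/2}$ for every $t$, which proves (1). ∎

*Remark 2.* Only the side in the ergodic direction has to grow. Suppose that $n_1\to\infty$ and that $n_2,\dots,n_d\ge1$ vary arbitrarily. Every subsequence of boxes has a further subsequence along which each $n_q$ is constant or tends to infinity, and we run the induction along it. If $n_q\to\infty$, nothing changes. If $n_q=m$ is constant, then $q>1$, and Step 1 with $a_1=\dots=a_m=m^{-1/2}$ already gives (1).

*Remark 3.* Ergodicity enters once, in Step 1 for $q=1$. For $q>1$ its role is taken over by the independent normal variables which the previous directions have produced. This is what fails in the Example. There the slice sums are $X_j=G\eta_j$ with the common factor $G=n_1^{-1/2}\sum_{l=1}^{n_1}\xi_l$. Hence $V_m\to G^2$ in $L^1$ as $m\to\infty$, and the right side of (4) tends to $E|1-G^2|>0$.
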